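\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{On the vanishing of negative $K$-theory by elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a Noetherian scheme $X$ of dimension $d$ is
$K_{-d}$-regular and has $K_i(X)=0$ for $i<-d$. This theorem of
Kerz--Strunk--Tamme contains Krishna's theorem on varieties in positive
characteristic. The proof uses Mayer--Vietoris sequences, a hypersurface in
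the projective line and Zorn's lemma. It needs no resolution of
singularities, flattening, derived geometry or descent theorem for blow-ups.
\end{abstract}

\maketitle

\section{Introduction}
The negative $K$-groups of a regular scheme are zero, so these groups measure
singularities. Weibel predicted that the dimension alone limits how far down
they can extend.

\begin{conj}[Weibel, {\cite[2.9]{Weibel}}]\label{conj:W}
If $X$ is Noetherian of finite dimension $d$, then its $K$-groups vanish in
degrees below $-d$, and it is $K_{-d}$-regular.
\end{conj}

Corti\~nas--Haesemeyer--Schlichting--Weibel \cite{CHSW} proved this for
varieties in characteristic zero. In positive characteristic, Krishna
\cite[Theorem~1.3]{Krishna} obtained Corollary~\ref{cor:Krishna} below and
Geisser--Hesselholt \cite{GH} obtained the vanishing below $-d$. Both assumed
resolution of singularities and used topological cyclic homology. The whole
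conjecture was proved by Kerz--Strunk--Tamme \cite[Theorem~B]{KST}. They kill
a negative class on a blow-up by Raynaud--Gruson flattening, as in \cite{KS},
and then return to $X$ by pro-$cdh$ descent, which rests on the $K$-theory of
derived schemes. The simplest proof known to us is the more direct version of
Kerz \cite{Kerz}, extended by Kelly--Saito--Tamme \cite{KeST}. It still uses
flattening and derived blow-ups, together with reductions of ideals.

The purpose of this paper is to give a proof with none of these ingredients.
Recall that $X$ is called $K_i$-regular when
$K_i(X)\to K_i(X[T_1,\dots,T_r])$ is bijective for every $r\ge 1$.

\begin{thm}[Kerz--Strunk--Tamme]\label{thm:main}
Let $X$ be a Noetherian scheme of finite dimension $d$. Then $K_i(X)=0$ for
$i<-d$, and $X$ is $K_i$-regular for $i\le -d$.
\end{thm}

Krishna's theorem follows at once, without its hypothesis on resolution.

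\begin{cor}\label{cor:Krishna}
Let $X$ be of finite type and of dimension $d$ over an infinite perfect field
of characteristic $p>0$. Then
\begin{enumerate}
\item[$(i)$] $K_i(X,\Z/n)=0$ whenever $i<-d-1$ and $n\ge 1$;
\item[$(ii)$] for each $j\ge 0$, the group $K_{-d-2}(X[T_1,\dots,T_j])$ is
divisible and torsion;
\item[$(iii)$] for $i<-d-2$, the scheme $X$ is $K_i$-regular and $K_i(X)=0$.
\end{enumerate}
\end{cor}

The proof is an induction on $d$ with one main step
(Proposition~\ref{prop:key}). Let $A$ be a Noetherian domain of dimension $d$
and let $\phi=f/g$ be a non-zero fraction. Then \emph{a non-zero class in
$K_i(A)$, $i<-d$, remains non-zero over $A[\phi]$ or over $A[\phi^{-1}]$}.
Indeed, the class remains non-zero on the hypersurface $gy=fx$ in $\P^1_A$,
and the inductive hypothesis shows that it is detected on an irreducible
component of one of the two affine charts. Zorn's lemma then produces a
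valuation ring over which the class is non-zero. But valuation rings have no
negative $K$-theory.

Several of the ingredients have earlier sources. The hypersurface is the
derived blow-up of \cite{KST} for the pair $(f,g)$, which in this case is an
ordinary scheme. Breaking a modification into blow-ups of two-generated ideals
is a known device in cohomological descent; see \cite[Lemma~5.15]{ZB} and
\cite[\S4]{BS}. Lemma~\ref{lem:open} is a variant of \cite[Proposition~3]{KS},
proved in the manner of Brown--Gersten \cite{BG}. The vanishing for valuation
rings is in Kelly--Morrow \cite[Theorem~3.3]{KM}, who combine it with
$cdh$-descent to treat homotopy $K$-theory. We prove it directly by a graded
Nakayama argument going back to Nagata \cite{Nagata}. Our use of Zorn's lemma
imitates Chevalley's construction of valuation rings. What appears to be new
is the elementary proof of Proposition~\ref{prop:key}, and the observation
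that it is enough.

\section{$K$-theory and the functors $F_i$}
In this section, we list the facts about $K$-theory that we quote, and we put
the two halves of Theorem~\ref{thm:main} into a single statement. Rings are
commutative, and schemes are quasi-compact and quasi-separated. We write
$K_i(X)$ for the non-connective $K$-groups of perfect complexes \cite{TT}. For
affine schemes and $i\le 1$, they are the groups of Bass \cite{Bass}.

\begin{enumerate}
\item[(K1)] \emph{Fundamental theorem} \cite[Theorem~6.6]{TT}. There is a
natural exact sequence
\[
K_i(X[t])\oplus K_i(X[t^{-1}])\to K_i(X[t^{\pm1}])\to K_{i-1}(X)\to 0,
\]
in which the surjection has a natural section.
\item[(K2)] \emph{Continuity} \cite[Theorem~7.2]{TT}. If
$X=\varprojlim X_\alpha$ is a cofiltered limit with affine transition maps,
then $K_i(X)=\varinjlim K_i(X_\alpha)$.
\item[(K3)] \emph{Open covers} \cite[Theorem~8.1]{TT}. For quasi-compact open
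subschemes $U,W\subset X$, there is a natural exact sequence
\[
K_{i+1}(U\cap W)\xrightarrow{\partial}K_i(U\cup W)\to K_i(U)\oplus K_i(W).
\]
\item[(K4)] \emph{Closed covers of affine schemes}. If $I,J$ are ideals of a
ring $R$ and $I\cap J$ is nilpotent, then for $i\le 0$ there is a natural
exact sequence
\[
K_{i+1}(R/(I+J))\to K_i(R)\to K_i(R/I)\oplus K_i(R/J).
\]
This is the Milnor--Bass sequence of the ring $R/(I\cap J)$
\cite[Theorem~XII.8.3]{Bass}, combined with the invariance of $K_i$, $i\le0$,
under nilpotent ideals (\cite[Lemma~II.2.2]{Kbook} and (K1)).
\end{enumerate}

Fix $r\ge 1$ and abbreviate $T_1,\dots,T_r$ to $T$. Let $\wt C_rK_i(X)$ be the
cokernel of $K_i(X)\to K_i(X[T])$. The zero section gives a natural splitting
$K_i(X[T])=K_i(X)\oplus\wt C_rK_i(X)$. We set
\[
F_i(X)=K_i(X)\oplus\wt C_rK_{i+1}(X).
\]
Theorem~\ref{thm:main} says that $F_i(X)=0$ for $i<-\dim X$, whatever $r$ is.
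By naturality, the functors $F_i$ satisfy (K2) and (K3) for all $i$, and (K4)
for $i<0$. We say that a class $\gamma\in F_i(A)$ \emph{dies} in an
$A$-algebra $B$ if its image in $F_i(B)$ is zero.

\begin{lem}\label{lem:H}
Let $f,g$ be non-zero elements of a Noetherian domain $A$, and let
$H\subset\P^1_A$ be the closed subscheme $gy=fx$, where $x,y$ are the
homogeneous coordinates. Then $F_i(A)\to F_i(H)$ is injective for $i<0$.
\end{lem}
\begin{proof}
By (K1), each of the two summands of $F_i(X)$ is a natural direct summand of
$K_0(X[T,t_1^{\pm1},\dots,t_n^{\pm1}])$ for some $n\ge0$. The ring
$A[T,t_1^{\pm1},\dots,t_n^{\pm1}]$ is again a Noetherian domain, so it is
enough to show that $K_0(A)\to K_0(H)$ is injective.

Let $j:H\to\P^1_A$ and $q:\P^1_A\to\Spec A$ be the inclusion and the
projection, and put $\pi=qj$. As $\P^1_A$ is integral, the sequence
\[
0\to\sO(-1)\xrightarrow{gy-fx}\sO\to j_*\sO_H\to0
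\]
is exact. Hence $j_*$ preserves perfect complexes. So does $Rq_*$, and thus
$R\pi_*$ induces a map $K_0(H)\to K_0(A)$. Since $Rq_*\sO(-1)=0$ and
$Rq_*\sO=A$, the same sequence shows that the adjunction map
$P\to R\pi_*\pi^*P$ is an isomorphism for $P=A$, and hence for every finitely
generated projective module $P$. So $R\pi_*$ is left inverse to $\pi^*$ on
$K_0$.
\end{proof}

\section{Vanishing and homotopy invariance for valuation rings}
We deduce the case of valuation rings from Hilbert's syzygy theorem.

\begin{lem}\label{lem:K0}
Let $V$ be a valuation ring and let
$R=V[T,t_1^{\pm1},\dots,t_n^{\pm1}]$ with $n\ge0$. Then $K_0(R)$ is generated
by $[R]$.
\end{lem}
\begin{proof}
Give $S=V[x_0,\dots,x_{r+n}]$ its usual grading and put
$h=x_0x_{r+1}\cdots x_{r+n}$. Setting $T_a=x_a/x_0$ and $t_b=x_{r+b}/x_0$
identifies $R$ with $S[1/h]_0$. The functor $M\mapsto M[1/h]_0$ from graded
$S$-modules to $R$-modules is exact, and it takes finite graded free modules
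to finite free modules.

Let $P$ be a finitely generated projective $R$-module. It is the image of an
$m\times m$ matrix over $R$. After multiplying this matrix by a monomial in
the units $t_b$, we can homogenize it to a map $S(-e)^m\to S^m$. The image $M$
of this map satisfies $M[1/h]_0\cong P$. It is therefore enough to find a
finite resolution of $M$ by finite graded free $S$-modules.

Let $\kappa$ be the residue field of $V$. Finitely generated torsion-free
$V$-modules are free, so $M$ has the following property:
\begin{quote}
$(*)$ every graded piece of $M$ is a finite free $V$-module, and
$M\otimes_V\kappa$ is finitely generated over $\kappa[x_0,\dots,x_{r+n}]$.
\end{quote}
For any graded $M$ with $(*)$, lift a minimal set of homogeneous generators of
$M\otimes_V\kappa$ to get a map $u:E\to M$ with $E$ finite graded free. In
each degree, $u$ is surjective by Nakayama's lemma, and hence split over $V$.
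So $M'=\ker u$ has finite free graded pieces, and
$M'\otimes_V\kappa=\ker(u\otimes\kappa)$ is the first syzygy module of
$M\otimes_V\kappa$. In particular, $M'$ has $(*)$ and we can repeat the
construction. By the syzygy theorem, finitely many steps lead to a module with
$(*)$ whose reduction is zero. Such a module is zero.
\end{proof}

\begin{cor}\label{cor:val}
If $V$ is a valuation ring, then $F_i(V)=0$ for $i<0$.
\end{cor}
\begin{proof}
For $R$ as above, the lemma shows that $K_0(R[t])\to K_0(R[t^{\pm1}])$ is
onto. Hence $K_{-1}(R)=0$ by (K1). Again by (K1), $K_{-1-n}(V[T])$ is a
quotient of $K_{-1}(R)$. So $K_i(V)$ and $\wt C_rK_i(V)$ vanish for $i<0$.
Finally, $\wt C_rK_0(V)=0$ by the lemma with $n=0$.
\end{proof}

\section{Vanishing and homotopy invariance for Noetherian schemes}
We now prove the following statement by induction on $d$.
\begin{quote}
$(W_d)$ \ $F_i(X)=0$ for all $i<-d$ and all Noetherian schemes $X$ of
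dimension at most $d$.
\end{quote}
The statement $(W_{-1})$ concerns only the empty scheme, and it is true.
\emph{In Lemmas~\ref{lem:open} and~\ref{lem:closed} and in
Proposition~\ref{prop:key}, we fix $d\ge0$ and $i<-d$, and we assume
$(W_{d-1})$.} Thus both $F_i$ and $F_{i+1}$ vanish on Noetherian schemes of
dimension less than $d$.

\begin{lem}\label{lem:open}
Let $X$ be Noetherian of dimension at most $d$. A class $\gamma\in F_i(X)$
which vanishes on each member of an open cover of $X$ is zero.
\end{lem}
\begin{proof}
Let $U$ be maximal among the open sets on which $\gamma$ vanishes. Suppose
that $U\ne X$, and let $z$ be the generic point of an irreducible component of
$X\setminus U$. Choose an affine neighborhood $W$ of $z$ with $\gamma|_W=0$.
By (K3), we have $\gamma|_{U\cup W}=\partial\beta$ for some
$\beta\in F_{i+1}(U\cap W)$.

As $W$ shrinks, the schemes $U\cap W$ have limit
$\Spec\sO_{X,z}\setminus\{z\}$. This has dimension less than $d$, so $F_{i+1}$
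vanishes on it. By (K2), we can shrink $W$ until $\beta=0$. Then $\gamma$
vanishes on $U\cup W$, which contradicts the choice of $U$.
\end{proof}

\begin{lem}\label{lem:closed}
Let $R$ be a Noetherian ring of dimension at most $d$. A class
$\gamma\in F_i(R)$ which dies in $R/\fp$ for every minimal prime $\fp$ is
zero.
\end{lem}
\begin{proof}
We use induction on the number $m$ of minimal primes $\fp_1,\dots,\fp_m$. If
$m=0$, then $R=0$. Otherwise put $I=\fp_1$ and $J=\fp_2\cap\dots\cap\fp_m$,
where $J=R$ if $m=1$. The ideal $I\cap J$ is nilpotent. No minimal prime
contains $I+J$, so $\dim R/(I+J)<d$ and $F_{i+1}(R/(I+J))=0$. The class
$\gamma$ dies in $R/I$ by assumption and in $R/J$ by induction. Hence it is
zero by (K4).
\end{proof}

We need one remark on dimension. If $A$ is a Noetherian domain of dimension at
most $d$, then $A[t]$ is a domain of dimension at most $d+1$. Hence for
non-zero $f,g\in A$,
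\begin{equation}\label{eqn:dim}
\dim A[f/g]\le\dim A[t]/(gt-f)\le d,
\end{equation}
where $A[f/g]$ is formed inside the fraction field of $A$.

\begin{prop}\label{prop:key}
Let $A$ be a Noetherian domain of dimension at most $d$, and let $\phi$ be a
non-zero element of its fraction field. A class $\gamma\in F_i(A)$ which dies
in both $A[\phi]$ and $A[\phi^{-1}]$ is zero.
\end{prop}
\begin{proof}
Write $\phi=f/g$ with $f,g\in A$. The scheme $H$ of Lemma~\ref{lem:H} has an
open cover by the spectra of
\[
R=A[t]/(gt-f)\quad\text{and}\quad R'=A[s]/(fs-g),
\]
and these have dimension at most $d$ by \eqref{eqn:dim}.

Let $\fp$ be a prime of $R$. If $g\in\fp$, then $A\to R/\fp$ factors through
$A/(g)$, and $F_i(A/(g))=0$ because $\dim A/(g)<d$. If $g\notin\fp$, then
$R\to R/\fp$ factors through the image of $R$ in $R[1/g]=A[1/g]$, and this
image is $A[\phi]$. In both cases $\gamma$ dies in $R/\fp$. By
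Lemma~\ref{lem:closed}, it dies in $R$, and by symmetry it dies in $R'$. So
its image in $F_i(H)$ is zero by Lemma~\ref{lem:open}, and $\gamma=0$ by
Lemma~\ref{lem:H}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Let $d\ge0$ and $i<-d$, and assume $(W_{d-1})$. By Lemmas~\ref{lem:open}
and~\ref{lem:closed}, to prove $(W_d)$ it is enough to show that $F_i(A)=0$
for every Noetherian domain $A$ of dimension at most $d$.

Suppose that $0\ne\gamma\in F_i(A)$, and let $L$ be the fraction field of $A$.
Consider the rings between $A$ and $L$ in which $\gamma$ does not die. The
ring $A$ is one of them, and by (K2) so is the union of any non-empty chain of
them. By Zorn's lemma, there is a maximal one, say $V$.

By Corollary~\ref{cor:val}, $V$ is not a valuation ring. So there is a
non-zero $\phi\in L$ such that neither $\phi$ nor $\phi^{-1}$ lies in $V$. By
maximality, $\gamma$ dies in $V[\phi]$ and in $V[\phi^{-1}]$. By (K2), it
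already dies in $B[\phi]$ and in $B[\phi^{-1}]$ for some finitely generated
$A$-subalgebra $B\subset V$. The ring $B$ is a Noetherian domain with fraction
field $L$, and $\dim B\le d$ by repeated use of \eqref{eqn:dim}.
Proposition~\ref{prop:key}, applied to $B$, shows that $\gamma$ dies in $B$
and therefore in $V$. This is a contradiction.

Thus $(W_d)$ holds for all $d$. Since $r$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:Krishna}}]
Part $(iii)$ is contained in Theorem~\ref{thm:main}. The theorem also gives
$K_{-d-2}(X[T_1,\dots,T_j])\cong K_{-d-2}(X)=0$, which proves $(ii)$. For
$(i)$, the outer terms of the exact sequence
\[
K_i(X)\to K_i(X,\Z/n)\to K_{i-1}(X)
\]
vanish as soon as $i<-d$.
\end{proof}

\end{document}
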